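# When Does Distributed CSIT Attain the Centralized Capacity Region of the Network MISO Channel?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Network MISO channel with $K$ users in which every transmitter holds its own noisy channel estimate. Bazco-Nogueras, de Kerret, Gesbert and Gresset proved that the sum rate of centralized zero-forcing is asymptotically attained under two conditions: the best-informed transmitter has at least $K-1$ antennas, and all estimation errors decay polynomially with the SNR. We replace that benchmark by the entire capacity region of the system that pools all the estimates. Under a total power constraint, the gap to this region vanishes if and only if the same two conditions hold, and it then vanishes polynomially fast. Under per-antenna constraints, both conditions remain necessary, and they are sufficient outside one boundary family of antenna configurations. In that family the gap is bounded, and it vanishes for well-conditioned $K$-beam schemes, including zero-forcing. Achievability rests on emulating an arbitrary centralized code, so the centralized capacity region need not be known.

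## I. Introduction

### A. Cooperative Transmission with Imperfect CSIT

In a Network MISO channel, several transmitters (TXs) share the messages of $K$ single-antenna receivers (RXs). Performance depends on the channel state information at the transmitters (CSIT). If all TXs hold one estimate with error variance $P^{-\alpha}$, where $P$ is the SNR, the sum degrees of freedom (DoF) equal $1+(K-1)\alpha$ [2]. The capacity region is unknown even in this centralized case.

### B. Distributed CSIT Setting

When the estimates differ between TXs, conventional zero-forcing (ZF) is limited by the worst of them [3]. The centralized sum DoF are nevertheless achieved if $m$ antennas have the best exponent $\alpha$ and $\alpha\le 1/(1+K(K-m-1))$, the *Weak-CSIT regime* of [4]. A distributed converse was obtained in [5] for two multi-antenna RXs, with each transmit antenna having either perfect or finite-precision CSIT.

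A vanishing rate gap was first proved in [6], for two TXs and two RXs. The closest work to ours is [1], which extends this to any number of TXs and RXs. There, the less informed TXs quantize their estimates, and the best-informed TX predicts and corrects their signals. The benchmark in [1] and [6] is the sum rate of ZF. This leaves open whether distributed CSIT costs *capacity*, and whether the hypotheses of [1] are needed by every code.

### C. Main Contributions

- We show that distributed TXs can emulate an arbitrary centralized code with a polynomially vanishing loss for every user.
- We show that fewer than $K-1$ antennas at the best-informed TX cause a gap of order $\log P$ between the capacity regions. This holds even in the Weak-CSIT regime.
- We show that a single antenna without CSIT prevents the gap from vanishing.

These results give a complete characterization under total power. Under per-antenna power, one family of configurations is only partly resolved (Theorem 2(b)).

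*Notations.* Logarithms are natural, and $[K]=\{1,\dots,K\}$. We write $A^*$, $A^\dagger$ and $\|A\|$ for the adjoint, pseudo-inverse and spectral norm. A *standard* matrix has i.i.d. $\mathcal{CN}(0,1)$ entries. Throughout, $P$ is large, and constants never depend on $P$, the code or its length.

## II. Problem Formulation

### A. Transmission Model

There are $M\ge2$ TXs and $K\ge2$ RXs. TX $j$ has $N_j$ antennas, and $N=\sum_jN_j\ge K$. In slot $t$, RX $k$ observes
$$Y_k(t)=h_k(t)X(t)+Z_k(t),$$
where $h_k(t)$ is the $k$-th row of $H(t)\in\mathbb C^{K\times N}$. The matrices $H(t)$ and the noises are standard and independent over time.

### B. Distributed CSIT

As in [1], TX $j$ observes
$$\hat H^{(j)}=\sqrt{1-z_j^2}\,H+z_j\Delta^{(j)},\qquad z_j^2=P^{-\alpha^{(j)}},$$
with independent standard $\Delta^{(j)}$ and
$$1\ge\alpha^{(1)}>\alpha^{(2)}\ge\dots\ge\alpha^{(M)}\ge0 .$$
Let $S^{(j)}=\mathbb E[H\mid\hat H^{(j)}]$. Then $H=S^{(j)}+z_jE^{(j)}$, with $E^{(j)}$ standard and independent of $\hat H^{(j)}$.

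The messages $W_1,\dots,W_K$ are independent, uniform and known to all TXs. All nodes share a random seed, independent of the messages, channels and estimates. In a *distributed code*, the signal of TX $j$ depends on the messages, the seed, and its own current and past estimates. The RXs know the seed, the channels and the estimates, collectively denoted by $\mathcal G$.

For codes of length $n$, we consider two power constraints:

- **(PA)** Per antenna and instantaneous, as in [1]: $\mathbb E[|X_a(t)|^2\mid\text{all estimates}]\le P$ for all $a,t$.
- **(PT)** Total: $\frac1n\sum_t\mathbb E\|X(t)\|^2\le NP$.

Note that (PA) implies (PT).

### C. Ideal Centralized Setting

In a *centralized code*, every antenna knows all $M$ estimates for the whole block in advance. Let $S=\mathbb E[H\mid\hat H^{(1)},\dots,\hat H^{(M)}]$, with rows $s_k$. Then $H=S+\sigma E$, where $E$ is standard and independent of the estimates, and
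$$\sigma^{-2}=1+\sum_j(z_j^{-2}-1),\qquad z_1^2/\sigma^2=1+O\big(P^{\alpha^{(2)}-\alpha^{(1)}}\big).\tag{1}$$

**Definition 1.** Let $B(S)\in\mathbb C^{N\times K}$ have orthonormal columns. A centralized code is a *$B$-code* if $X(t)$ always lies in the range of $B(S(t))$.

### D. Figure of Merit

Let $\mathcal C\subseteq\mathcal C^\star$ be the distributed and centralized capacity regions. The *gap* is
$$\Delta(P)=\inf\big\{\delta\ge0:\ ((R_k-\delta)^+)_k\in\mathcal C\ \text{ for all }R\in\mathcal C^\star\big\}.$$
The sum capacities differ by at most $K\Delta(P)$. We use the usual multi-letter description of the regions.

**Lemma 1.** *Each region is the closure of the set of tuples satisfying $nR_k\le I(W_k;Y_k^n\mid\mathcal G)$, $k\in[K]$, for some admissible code of some length $n$.*

*Proof.* One inclusion is Fano's inequality. For the other, repeat the code with fresh seeds, and protect each user's inner messages by an independent uniform random outer code stored in the seed. Each RX then faces a memoryless point-to-point channel, and the power constraint is preserved. ∎

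## III. Main Results

**Theorem 1.** *Under (PT), $\Delta(P)\to0$ if and only if $N_1\ge K-1$ and $\alpha^{(M)}>0$. Under (PA), these conditions are necessary. They are also sufficient, except possibly when $N_1=K-1\le N-2$.*

Theorem 1 follows from the next three results, which are proved in Sections IV, V and VI.

**Theorem 2 (Achievability).** *Let $N_1\ge K-1$ and $\alpha^{(M)}>0$, and put*
$$c=\min\Big\{\alpha^{(1)}-\alpha^{(2)},\ \frac{\alpha^{(M)}}{12KN+20}\Big\}.$$

*(a) Under (PT), and also under (PA) if $N_1\ge K$ or $N=K$, we have $\Delta(P)=O(P^{-c}\log P)$.*

*(b) Under (PA) with $N_1=K-1\le N-2$, we have $\Delta(P)\le\log N+O(P^{-c}\log P)$. Moreover, every tuple achievable by $B$-codes is achievable by distributed codes up to a loss of $O((P^{-c}+\pi_B)\log P)$ per user, where*
$$\pi_B=\Pr\big(\|(S\,B(S))^{-1}\|>P^{c/2}\big).$$

**Theorem 3 (Too few informed antennas).** *Let $m=N_1\le K-2$, $\alpha=\alpha^{(1)}$ and $\beta=\alpha^{(2)}$. For $R\in\mathcal C$ and $\mathcal T\subseteq[K]$, put*
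$$\epsilon(\mathcal T)=(1+(|\mathcal T|-1)\alpha)\log P-\sum_{i\in\mathcal T}R_i .$$
*Let $k,j_1,\dots,j_{m+1}$ be distinct users, and let $\mathcal T_i$ contain $j_i$ but not $k$. Under either constraint,*
$$R_k\le\beta\log P+2\sum_{i=1}^m\epsilon(\mathcal T_i)+\epsilon(\mathcal T_{m+1})+O(\log\log P).\tag{2}$$
*Consequently, $\liminf_P\Delta(P)/\log P\ge(\alpha-\beta)/(4m+1)>0$.*

**Theorem 4 (An uninformed TX).** *If $\alpha^{(M)}=0$, then $\liminf_P\Delta(P)>0$ under either constraint.*

**Remark 1.** The benchmark of [1] uses only $\hat H^{(1)}$. The proof of Theorem 2 applies to it with $(S,\sigma)$ replaced by $(S^{(1)},z_1)$. The term $\alpha^{(1)}-\alpha^{(2)}$ then disappears from $c$, so the tie $\alpha^{(1)}=\alpha^{(2)}$, excluded in [1], is allowed.

**Corollary 1.** *Let $N_1\ge K-1$ and $\alpha^{(M)}>0$. Consider a centralized ZF precoder whose unit-norm beams $v_k$ are fixed functions of $\hat H^{(1)}$, with $\mathbb E\log^+(1/|\hat h_k^{(1)}v_k|)<\infty$. Under (PA), its rates are attained by distributed codes up to $o(1)$.*

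*Proof.* Use Remark 1, and let $B$ span $V=[v_1,\dots,v_K]$. Then $(S^{(1)}B)^{-1}=B^*V\,\mathrm{diag}(s^{(1)}_kv_k)^{-1}$. The moment condition gives $\pi_B=o(1/\log P)$. ∎

Thus the rates of [1, Theorem 1] are recovered in every configuration, although the scheme of [1] is simpler than ours.

**Corollary 2.** *In the setting of Theorem 3, the sum DoF satisfy*
$$d_\Sigma\le1+(K-1)\alpha-\frac{K(\alpha-\beta)-2m(1-\alpha)}{1+(2m+1)(K-1)} .$$
*If $\alpha=1$, then also $d_\Sigma\le K-K(1-\beta)/(2m+2)$.*

*Proof.* Average (2) over all orderings of the users, taking $\mathcal T_i=[K]\setminus\{k\}$ for the first bound and $\mathcal T_i=\{j_i\}$ for the second. ∎

For three single-antenna TXs with exponents $(1,0,0)$ and $K=3$, this gives $d_\Sigma\le9/4$. The bound of [4] is $3$. Letting two RXs cooperate in the model of [5] and averaging over users gives $12/5$. We do not claim an improvement on [5] for every $K$ in this extreme case.

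### A. Achievability: Some Insights

A general codeword may depend discontinuously on the whole CSIT sequence, so the TXs cannot compute it from their separate estimates. Instead, they run the centralized encoder on a *virtual* CSIT sequence drawn from the seed. Each TX uses its true estimate only to select a virtual symbol designed for a nearby channel. TX 1 then turns the true channel into an almost exact statistical copy of the virtual one.

Quantization for consistency and correction by TX 1 come from [1], [6]. Multiplexing symbols according to the channel state goes back to [7].

### B. Proposed Transmission Scheme

Set
$$\eta=P^{-c},\qquad\Lambda=\eta^{-1/2},\qquad q=\eta^3,\qquad L=\lceil q^{-2KN-2}\rceil .$$
By the choice of $c$ and (1),
$$\sigma\le z_1\le z_M\le\eta^{6KN+10},\qquad z_1^2/\sigma^2=1+O(\eta).\tag{3}$$
Fix a centralized code. By repeating it, assume that $L$ divides its length $n$.

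*1) Virtual codeword.* The seed contains a seed for this code and an independent copy of the whole sequence of estimates. From these and the messages, every TX computes the virtual pooled estimates $\tilde S_i$ and the virtual symbols $\tilde X_i$, $i\in[n]$.

*2) Matching.* The seed also contains a uniformly shifted cubic grid of side $q$ in $\mathbb C^{K\times N}=\mathbb R^{2KN}$. Slots and indices are divided into frames of length $L$. In slot $t$, TX $j$ picks the first index $i$ of the current frame that it has not yet picked and for which $\tilde S_i$ lies in the cell of $S^{(j)}(t)$. If there is none, it stays silent.

*3) Precoding.* To each index we attach a matrix $B$ with orthonormal columns, the projection $\Pi=I-BB^*$, a fresh standard $K\times N$ matrix $F$ from the seed, and a matrix $\Gamma$:

- (i) If $N_1\ge K$, take $B=\Gamma=I_N$.
- (ii) If $N_1=K-1$ and we emulate a $B$-code, take $B=B(\tilde S)$ and $\Gamma=B^*$.
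- (iii) If $N_1=K-1$ and the code is arbitrary, let $B$ span the range of $\tilde S^*$ and take $\Gamma=B^*+\sigma(\tilde SB)^{-1}F\Pi$.

In cases (ii) and (iii), the index is *discarded*, and we set $\Gamma=0$, if $\|\tilde S\|$ or $\|(\tilde SB)^{-1}\|$ exceeds $\Lambda$. In case (iii), the null-space component $\Pi\tilde X$ would reach the RXs only through the estimation error, and $F$ simulates that path.

*4) Correction.* Let $G$ consist of the first $N_1$ columns of $S^{(1)}(t)$. When $N_1=K-1$, let $u$ be a unit row vector with $uG=0$. Call the slot *regular* if $G$ has full rank, $\|G^\dagger\|\le\Lambda$ and, when $N_1=K-1$, $\min_k|u_k|\ge1/\Lambda$.

**Lemma 2.** *Suppose that TX 1 picks a non-discarded index in a regular slot. It can then compute a matrix $\Phi$, supported on the first $N_1$ rows, and a diagonal matrix $D$ such that*
$$S^{(1)}(B+\Phi)=D\tilde SB,\qquad\|\Phi\|+\|D-I\|\le C_0\eta .$$

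The proof is in Appendix A. In all other cases set $\Phi=0$. Each TX sends its own rows of $\mu(B+\Phi)\Gamma\tilde X_i$, where $i$ is the index it picked and $\mu=(1+C_0\sqrt N\eta)^{-1}$. In case (iii) under (PA) with $N>K$, we further divide $\mu$ by $\sqrt N$. Only TX 1 needs $\Phi$, so this is a distributed code.

## IV. Proof of Theorem 2

### A. Power Constraint

For a non-discarded index in case (iii), averaging over $F$ gives
$$\mathbb E\|\Gamma x\|^2\le\|B^*x\|^2+K\sigma^2\Lambda^2\|\Pi x\|^2\le\|x\|^2 .$$
The bound $\mathbb E\|\Gamma x\|^2\le\|x\|^2$ is clear in the other cases. Each TX uses each index at most once. The expected energy is therefore at most $\mu^2(1+C_0\eta)^2\sum_i\mathbb E\|\tilde X_i\|^2$, which proves (PT).

For (PA), condition on the true estimates, the virtual estimates and the grid. This fixes the chosen indices and $\Phi$. In cases (i) and (ii), and in case (iii) with $N=K$, the vector $B\Gamma\tilde X_i$ equals $\tilde X_i$ or $0$. By Minkowski's inequality, each antenna has power at most $\mu^2(1+C_0\sqrt N\eta)^2P=P$. In the remaining case, each antenna has power at most $\mu^2(1+C_0\eta)^2NP\le P$.

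### B. Neglecting Inconsistent Events

A frame is *consistent* if all the $S^{(j)}(t)$ share a cell in each of its slots. All TXs then pick the same indices. An index is *lost* if its frame is inconsistent, if it is discarded, or if TX 1 does not pick it in a regular slot. Set $\pi_B=0$ in cases (i) and (iii).

**Lemma 3.** *The expected fraction of lost indices is $O(\eta+\pi_B)$.*

The proof is in Appendix B.

### C. Analysis of the Effective Channel

We use the following consequence of Pinsker's inequality:
$$d_{TV}\big(\mathcal{CN}(0,\Sigma),\mathcal{CN}(0,I)\big)=O(\|\Sigma-I\|).\tag{4}$$

Condition on TX 1's estimates, the virtual estimates, the grid and the seed of the centralized code. This fixes TX 1's matching, while the matrices $E^{(1)}(t)$ and $F$ remain independent and standard.

Consider a slot and an index as in Lemma 2. We have
$$D^{-1}H(B+\Phi)=\tilde SB+\sigma E',\qquad E'=(z_1/\sigma)D^{-1}E^{(1)}(B+\Phi).$$
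By (3), the rows of $E'$ are independent Gaussian vectors with covariance $I+O(\eta)$. Define
$$H^{\rm eff}=\tilde S+\sigma(E'B^*+F'\Pi),$$
where $F'=F$ in cases (i) and (ii), and $F'=(I+\sigma E'(\tilde SB)^{-1})F$ in case (iii). We have $\Pi\tilde X_i=0$ in the first two cases and $\tilde S\Pi=0$ in the third. Hence, in all cases,
$$H\,\mu(B+\Phi)\Gamma\tilde X_i=\mu D\,H^{\rm eff}\tilde X_i .\tag{5}$$

Apply (4) to $E'$, and then to $F'$ given $E'$, using $\sigma\Lambda\le\eta$. The pair $(E',F')$ is within total variation $O(\eta)$ of an independent standard pair. For such a pair, $E'B^*+F'\Pi$ is standard. We can therefore couple $H^{\rm eff}$ with a matrix $\tilde H_i$, distributed as $\tilde S_i$ plus $\sigma$ times a standard matrix, so that they differ with probability $O(\eta)$.

Do this independently for all such indices, whether or not their frame is consistent, and draw $\tilde H_i$ afresh for the others. Given the conditioning, the $\tilde H_i$ are independent. The virtual estimates, symbols and channels thus have exactly the joint law of the centralized system.

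### D. Bounding the Rate Gap

Let $\mathcal E$ be the set of indices that are lost or whose coupling fails. Then $p=\mathbb E|\mathcal E|/n=O(\eta+\pi_B)$. Let $\mathcal G'=(\mathcal G,\tilde H^n)$. It determines $\mathcal E$ and is independent of the messages and noises. Replacing $\mathcal G$ by $\mathcal G'$ does not change $I(W_k;Y_k^n\mid\mathcal G)$.

Put $\tilde Y_i=\tilde h_{k,i}\tilde X_i+\tilde Z_i$ with fresh standard noise. Then $I(W_k;\tilde Y^n\mid\mathcal G')$ is the mutual information of the centralized code. By (5), RX $k$ can rescale its outputs and add noise to obtain a sequence distributed as
$$Y'=\big(\tilde Y_i+\sqrt{\chi-1}\,Z'_i\big)_{i\notin\mathcal E},\qquad\chi=\mu^{-2}(1-C_0\eta)^{-2}.$$
Its loss of mutual information is at most $I(\tilde X^n;\tilde Y^n\mid Y',\mathcal G')$.

For $i\notin\mathcal E$, we have $h(\tilde Y_i\mid Y'_i)\le\log\pi e(\chi-1)$, while the entropy given $Y_i'$, $\tilde X^n$ and $\mathcal G'$ is $\log(\pi e(\chi-1)/\chi)$. The loss is therefore at most
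$$n\log\chi+\mathbb E\sum_{i\in\mathcal E}\log\Big(1+\|\tilde h_{k,i}\|^2\,\mathbb E[\|\tilde X_i\|^2\mid\mathcal G']\Big).$$
Use $\log(1+xy)\le\log(1+x)+\log(1+y)$ and Jensen's inequality. The loss per slot is at most
$$\log\chi+p\log(1+N/p)+p\log(1+NP/p)=\log\chi+O((\eta+\pi_B)\log P).$$
Here $\log\chi=O(\eta)$, plus $\log N$ when $\mu$ was divided by $\sqrt N$. Lemma 1 completes the proof. ∎

## V. Proof of Theorem 3

We need a complex Gaussian form of the aligned image sets bound of [2]. Appendix C proves it directly, following the energy method of Kaufman [8].

**Lemma 4.** *Let $x^n$ be random vectors with $\sum_t\mathbb E\|x_t\|^2\le nNP$. Let the row vectors $f_t,\hat g_t$ be determined by side information $\mathcal U$, with $\mathbb E\log(1+\|f_t\|^2)=O(1)$. Let $e^n$ be standard and independent of $(x^n,\mathcal U)$, and let $g_t=\hat g_t+\varsigma e_t$ with $0<\varsigma\le1$. Then, for independent standard noise,*
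$$I(x^n;(f_tx_t+Z_t)_t\mid\mathcal U)\le I(x^n;(g_tx_t+Z_t)_t\mid\mathcal U,e^n)+n\log\varsigma^{-2}+O(n\log\log P).$$

### A. Bounding the Leakage

Fix a code and rates as in Lemma 1, and put $\mathcal I_j(\mathcal T)=I(X^n;Y_j^n\mid W_{\mathcal T},\mathcal G)$. This quantity decreases as $\mathcal T$ grows, and $\mathcal I_j(\emptyset)\le n\log P+O(n)$. For $l\notin\mathcal T$ and $j\ne l$,
$$nR_l\le\mathcal I_l(\mathcal T)-\mathcal I_l(\mathcal T\cup\{l\}),\qquad\mathcal I_l(\mathcal T)\le\mathcal I_j(\mathcal T)+n\alpha\log P+O(n\log\log P).$$
The first inequality uses the independence of the messages. The second is Lemma 4 with $f=h_l$, $g=h_j$ and $\varsigma=\sigma$.

Add the users of $\mathcal T_i$ one at a time, with $j_i$ last, and sum these inequalities. Writing $\mathcal I_j=\mathcal I_j([K]\setminus\{k\})$, we obtain
$$\mathcal I_{j_i}\le\mathcal I_{j_i}(\mathcal T_i)\le n\,\epsilon(\mathcal T_i)+O(n\log\log P).\tag{6}$$

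### B. Eliminating the Signal of TX 1

As in [5], we spend $m$ outputs to cancel the informed antennas. Let $J=\{j_1,\dots,j_m\}$ and $j'=j_{m+1}$. Let $\mathsf A$ denote the antennas of TX 1 and $\mathsf B$ the others. For $l\in\{k,j'\}$ define, slot by slot,
$$w_l=h_{l,\mathsf A}H_{J,\mathsf A}^{-1},\qquad g_l=h_{l,\mathsf B}-w_lH_{J,\mathsf B}.$$
Both vectors have finite logarithmic moments, and
$$Y_l-w_lY_J=g_lX_{\mathsf B}+Z_l-w_lZ_J .$$

Condition on $\mathcal G$ and on all messages except $W_k$, and omit the superscript $n$. Put $\mathcal K_l=I(X_{\mathsf B};g_lX_{\mathsf B}+Z_l)$. Adding the noise $w_lZ_J$ cannot decrease the output entropy or increase this mutual information. It increases the noise entropy by $n\,\mathbb E\log(1+\|w_l\|^2)=O(n)$. Hence
$$nR_k\le I(X;Y_J)+h(Y_k-w_kY_J)-h(Z_k)\le\sum_{j\in J}\mathcal I_j+\mathcal K_k+O(n),$$
$$\mathcal K_{j'}\le I(X;Y_{j'}-w_{j'}Y_J)+O(n)\le\sum_{j\in J}\mathcal I_j+\mathcal I_{j'}+O(n).$$

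The signal $X_{\mathsf B}$ does not depend on $\hat H^{(1)}$, so $\mathcal K_l$ is unchanged if we drop $\hat H^{(1)}$ from the conditioning. Given the other estimates, $H$ equals its conditional mean plus $\varsigma$ times a standard matrix, where $\varsigma^{-2}\le MP^\beta$. Let $e$ be the $\mathsf B$-part of row $j'$ of that matrix. Both $g_k$ and $g_{j'}-\varsigma e$ are determined by the remaining entries and those estimates. Lemma 4 gives
$$\mathcal K_k\le\mathcal K_{j'}+n\beta\log P+O(n\log\log P).$$
The last three displays and (6) prove (2).

### C. Bounding the Gap

The region $\mathcal C^\star$ contains $(1,\alpha,\dots,\alpha)\log P-O(1)$ by standard rate splitting [9]. Indeed, send ZF streams of power $P^\alpha/(2K)$, whose leakage is $O(1)$. Superimpose a stream of power $P/2$ for user 1, which all RXs decode at rate $(1-\alpha)\log P-O(1)$.

Subtract $\Delta$ from each coordinate. Apply (2) with $k=K$, $j_i=i$ and $\mathcal T_i=\{1,i\}$. Then $\epsilon(\mathcal T_1)\le\Delta+O(1)$, and $\epsilon(\mathcal T_i)\le2\Delta+O(1)$ for $i>1$. Thus
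$$\alpha\log P-\Delta\le\beta\log P+4m\Delta+O(\log\log P).\qquad∎$$

## VI. Proof of Theorem 4

Let antenna $N$ belong to TX $M$. Its signal is independent of the channels and of the other TXs' estimates.

### A. Total Power

Take $t$ uniform on $[n]$ and put $\vartheta=|h_{1N}|/\|h_1\|$. Let $NPp_N$ and $NPp'$ be the powers, given $(t,H(t))$, of antenna $N$ and of all the other antennas together. Then $\mathbb E(p'+p_N)\le1$, and $p_N$ is independent of $\vartheta$.

The conditional received power at RX 1 is at most $NP\|h_1\|^2y^2$, where $y=\sqrt{(1-\vartheta^2)p'}+\vartheta\sqrt{p_N}$. Since
$$2y\le1+p'+p_N-(\vartheta-\sqrt{p_N})^2,$$
we have $\mathbb Ey\le1-\mathrm{Var}(\vartheta)/2$. By Jensen's inequality,
$$R_1\le2\,\mathbb E\log\big(1+\sqrt{NP}\|h_1\|y\big)\le\mathbb E\log(NP\|h_1\|^2)-\mathrm{Var}(\vartheta)+o(1).$$
Centralized beamforming along $s_1^*$ achieves $\mathbb E\log(NP\|h_1\|^2)-o(1)$. Hence $\liminf\Delta\ge\mathrm{Var}(\vartheta)>0$.

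### B. Per-Antenna Power

A single uninformed antenna need not hurt a single user here, so we study $\lambda R_1+R_2$ for a large fixed $\lambda$. Let $\kappa=1/(P\sigma^2)$, which tends to $1$ if $\alpha^{(1)}=1$ and to $0$ otherwise. Define
$$\theta_a=\frac{|s_{1a}|}{\|s_1\|_1},\qquad\Omega=I+\kappa\,\mathrm{diag}(\theta)+\frac{s_1^*s_1}{\sigma^2},\qquad\gamma=s_2\Omega^{-1}s_2^*,\qquad v=\frac{\Omega^{-1}s_2^*}{\sqrt\gamma}.$$
Then $v^*\Omega v=1$, $\|v\|\le1$ and $s_2v=\sqrt\gamma$. Put
$$\Upsilon=\lambda\,\mathbb E\log(P\|s_1\|_1^2)+\mathbb E\log\frac{\gamma}{\lambda\sigma^2}-1 .$$

**Lemma 5.** *There is a function $\zeta(\lambda)\to0$ such that, for each large $\lambda$ and all large $P$, $\max_{\mathcal C^\star}(\lambda R_1+R_2)\ge\Upsilon-\zeta(\lambda)$.*

**Lemma 6.** *There is $\delta>0$ such that, for each large $\lambda$ and all large $P$, $\max_{\mathcal C}(\lambda R_1+R_2)\le\Upsilon-\delta$.*

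The proofs are in Appendices D and E. The reason for the loss is that the optimal beam $v$ requires a channel-dependent power on antenna $N$. Choosing $\lambda$ with $\zeta(\lambda)\le\delta/2$ gives $\liminf\Delta\ge\delta/(2\lambda+2)$. ∎

## VII. Conclusions

Under total power, the two conditions that [1] found for ZF are exactly the conditions for distributed CSIT to attain the centralized capacity region asymptotically. The same holds under per-antenna power outside the family $N_1=K-1\le N-2$.

For that family, we have not determined whether the full gap vanishes. The difficulty is that null-space signals can balance the antenna powers and so cannot simply be simulated. We also leave open the optimal convergence exponent, and whether the *sum*-capacity gap vanishes in the Weak-CSIT regime with $N_1\le K-2$.

## Appendix A: Proof of Lemma 2

Put $\Xi=(S^{(1)}-\tilde S)B$. The two estimates share a cell, so $\|\Xi\|=O(q)$.

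If $N_1\ge K$, take $D=I$. If $N_1=K-1$, define the diagonal matrix $D$ by
$$u(D-I)=u\,\Xi(\tilde SB)^{-1}.$$
Then $\|D-I\|=O(q\Lambda^2)$.

In both cases, $\Xi'=(D-I)\tilde SB-\Xi$ has its columns in the range of $G$: either $G$ is onto, or $u\Xi'=0$. Let the first $N_1$ rows of $\Phi$ be $G^\dagger\Xi'$. Then
$$S^{(1)}(B+\Phi)=\tilde SB+\Xi+\Xi'=D\tilde SB,$$
and $\|\Phi\|=O(q\Lambda^4)=O(\eta)$. ∎

## Appendix B: Proof of Lemma 3

*Inconsistent frames.* A uniformly shifted grid separates two points with probability at most their $\ell_1$ distance divided by $q$. Also, $\mathbb E\|S^{(j)}-S^{(1)}\|=O(z_M)$. By (3), a frame is inconsistent with probability
$$O(Lz_M/q)=O(z_M\eta^{-6KN-9})=O(\eta).$$

*Unpicked indices.* Fix the grid. Let $p_b,\tilde p_b$ be the probabilities of cell $b$ under $S^{(1)}$ and $\tilde S$, and let $n_b,\tilde n_b$ be the corresponding counts in a frame. TX 1 leaves $\sum_b(\tilde n_b-n_b)^+$ indices unpicked. The expectation of this number is at most
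$$\sqrt L\sum_b\big(\sqrt{p_b}+\sqrt{\tilde p_b}\big)+L\sum_b|p_b-\tilde p_b| .$$
The first sum is $O(q^{-KN})$, by comparison with the integral of the square root of a Gaussian density. The second is $O(z_1^2)$ by (4). The expected fraction is therefore $O(q+z_1^2)=O(\eta)$.

*Irregular slots and discarded indices.* The smallest singular value of a standard matrix of fixed size is below $x$ with probability $O(x^2)$. The same bound holds for each coordinate of the isotropic unit vector $u$. Markov's inequality gives $\Pr(\|\tilde S\|>\Lambda)=O(\Lambda^{-2})$. In case (iii), $\|(\tilde SB)^{-1}\|=\|\tilde S^\dagger\|$. These events thus have probability $O(\Lambda^{-2})=O(\eta)$, plus $\pi_B$ in case (ii). ∎

## Appendix C: Proof of Lemma 4

Condition on $\mathcal U$. Let $x'$ be an independent copy of $x=x^n$, put $d_t=x_t-x'_t$, and define
$$\Psi=-\mathbb E_x\log\mathbb E_{x'}\prod_t(2+\varsigma^2\|d_t\|^2)^{-1}.$$

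Given $e^n$, the density of $(g_tx_t+Z_t)_t$ at the observed point is $\pi^{-n}\mathbb E_{x'}\exp(-\sum_t|g_td_t+Z_t|^2)$. A Gaussian integral gives
$$\mathbb E_{e,Z}\,e^{-|g_td_t+Z_t|^2}\le(2+\varsigma^2\|d_t\|^2)^{-1}.$$
Jensen's inequality in $(e^n,Z^n)$ therefore yields
$$h\big((g_tx_t+Z_t)_t\mid e^n\big)\ge\Psi+n\log\pi .\tag{7}$$

Next put $A_t=f_tx_t+Z_t$ and $c_P=\pi(1+\log P)$. By the Hardy–Littlewood rearrangement inequality, for every $b\in\mathbb C$,
$$\int_{\mathbb C}\frac{dy}{(1+|y|^2/P)(1+|y-b|^2)}\le\frac{\pi P\log P}{P-1}\le c_P .$$
Hence
$$\varphi(y^n)=\mathbb E_{x'}\prod_t\big[c_P(1+|y_t|^2/P)(1+|y_t-f_tx'_t|^2)\big]^{-1}$$
integrates to at most one, and $h(A^n)\le-\mathbb E\log\varphi(A^n)$. By the Cauchy–Schwarz inequality,
$$1+|A_t-f_tx_t'|^2\le(1+\|f_t\|^2+|Z_t|^2)\,\varsigma^{-2}(2+\varsigma^2\|d_t\|^2).$$
It follows that
$$h(A^n)\le\Psi+n\log\frac{c_P}{\varsigma^2}+\sum_t\mathbb E\log\big[(1+|A_t|^2/P)(1+\|f_t\|^2+|Z_t|^2)\big].$$
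After averaging over $\mathcal U$, the last sum is $O(n)$, by $|A_t|^2\le(\|f_t\|^2+|Z_t|^2)(1+\|x_t\|^2)$ and the power bound. Subtracting (7) proves the lemma. ∎

## Appendix D: Proof of Lemma 5

Marton's inner bound [10], [11, Ch. 8] states that, for any $(U_0,U_1,U_2,X)$, a pair is achievable if $R_k\le I(U_0,U_k;Y_k)$ for $k=1,2$ and
$$R_1+R_2\le\min_kI(U_0;Y_k)+I(U_1;Y_1|U_0)+I(U_2;Y_2|U_0)-I(U_1;U_2|U_0).$$
We apply it with $S$ as time-sharing variable and $E$ as part of the outputs. Constraint (PA) is met in the usual way: quantize $S$, impose the empirical power within each class, and use a random code invariant under permutations within each class. In particular, we can achieve
$$R_1=I(U_0,U_1;Y_1),\qquad R_2=I(U_2;Y_2|U_0)-I(U_1;U_2|U_0)-[I(U_0;Y_1)-I(U_0;Y_2)]^+ .$$

Put $b=v/(\sigma\sqrt\lambda)$, and define vectors $a^0,a$ by $a^0_l=\bar s_{1l}/|s_{1l}|$ and $a_l=a^0_l\sqrt{P-|b_l|^2}$. Let $\rho=\kappa/\sqrt\lambda$. Take independent complex Gaussians $U_0,U_1,U'$ of variances $1-\rho$, $\rho$ and $1$, and set
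$$X=a(U_0+U_1)+bU',\qquad U_2=s_2(aU_1+bU').$$
Every antenna has conditional power $P$.

*Rate of user 1.* Circular symmetry of $E$ gives $\mathbb E\log|h_1a|^2\ge\mathbb E\log|s_1a|^2$. Moreover,
$$\log|s_1a|^2=\log(P\|s_1\|_1^2)-\frac\kappa\lambda\sum_l\theta_l|v_l|^2+O(\lambda^{-2}),$$
and $\mathbb E[|h_1b|^2\mid S]=(\|v\|^2+\sigma^{-2}|s_1v|^2)/\lambda$. Since $v^*\Omega v=1$,
$$R_1\ge\mathbb E\log|h_1a|^2-\mathbb E|h_1b|^2\ge\mathbb E\log(P\|s_1\|_1^2)-\lambda^{-1}-O(\lambda^{-2}).$$

*Rate of user 2.* The error $Y_2-h_2aU_0-U_2$ has variance at most $1+\sigma^2(\rho\|a\|^2+\|b\|^2)=1+O(\lambda^{-1/2})$. Thus the first two terms of $R_2$ equal
$$h(U_2|U_1)-h(U_2|U_0,Y_2)\ge\mathbb E\log\frac{\gamma}{\lambda\sigma^2}-O(\lambda^{-1/2}).$$
Since $I(U_0;Y_1)\le\log(1/\rho)$, the bracket in $R_2$ is at most
$$\mathbb E\min\Big\{\log\frac1\rho,\ \log\Big(1+\frac{1+|h_2b|^2}{\rho|h_2a|^2}\Big)\Big\}.$$

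We have $\|a/\sqrt P-a^0\|\le\kappa/\lambda$, and $a^0$ is independent of $h_2$. So $|h_2a|\ge\sqrt P|h_2a^0|/2$ outside an event of probability $O(\kappa^2/\lambda^2)$. Once $\lambda\sigma^2\le1$, the bracket is at most
$$O\Big(\frac{\kappa^2}{\lambda^2}\log\frac{\sqrt\lambda}{\kappa}\Big)+\mathbb E\log\Big(1+\frac{4(1+\|h_2\|^2)}{\sqrt\lambda\,|h_2a^0|^2}\Big).$$
This tends to zero as $\lambda\to\infty$, uniformly in $P$. Adding the bounds on $\lambda R_1$ and $R_2$ proves the lemma. ∎

## Appendix E: Proof of Lemma 6

### A. Single-Letter Bound

Take $t$ uniform on $[n]$. Let $U$ consist of $t$, $W_1$, the seed, the past outputs of RX 1, the past channels and estimates, and the current residuals $\hat H^{(j)}-\mathbb E[\hat H^{(j)}\mid S]$. These residuals are independent of $(S,E)$ and include $\hat H^{(M)}$.

By causality, $(U,X_N)$ is independent of the current $S$, and $E$ is independent of $(U,S,X)$. Apply the chain rule to $I(W_1;Y_1^n\mid\mathcal G)$ and $I(X^n;Y_1^n,Y_2^n\mid W_1,\mathcal G)$. This gives
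$$R_1\le I(X;Y_1\mid S,E)-I(X;Y_1\mid U,S,E),\qquad R_2\le I(X;Y_1,Y_2\mid U,S,E).\tag{8}$$
From now on, all quantities are conditional on $S=s$, information quantities are also conditional on $E$, and $\mathbb E_S$ averages over $s$. Put $J=I(X;Y_1\mid U)$.

### B. From Information to Second Moments

Fix $\varepsilon\in(0,1/10]$ and put $Q=\sigma^2I+s_1^*s_1$. Consider $L'$ conditionally independent copies of $Y_1$, with channel rows $s_1+\sigma e_i$ forming a matrix $G'$. Expanding the square gives
$$G'^*G'\succeq L'\Big(1-\Big\|\frac1{L'}\sum_ie_i\Big\|-\Big\|\frac1{L'}\sum_ie_i^*e_i-I\Big\|\Big)Q .$$
Choose $L'$, depending only on $\varepsilon$ and $N$, such that $\ell=(1-\varepsilon)L'\ge N$ and $G'^*G'\succeq\ell Q$ with probability at least $1-\varepsilon$. On that event,
$$V=\sqrt\ell\,Q^{1/2}X+Z',$$
with $Z'$ standard, is a degraded version of the copies. Therefore $J_V=I(X;V\mid U)$ satisfies $(1-\varepsilon)J_V\le L'J$.

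Put $\hat X=\mathbb E[X\mid U,V]$ and $\check X=X-\hat X$. The derivative of mutual information in the SNR equals the minimum mean-square error, which is nonincreasing [12]. Hence $J_V\ge\ell\,\mathbb E[\check X^*Q\check X]$. Comparing with the estimator that inverts $V$, we also have $\mathbb E[\check X^*Q\check X]\le N/\ell\le1$. With $T=\sigma\sqrt\lambda\,\check X$, it follows that
$$\lambda J\ge(1-\varepsilon)^2\,\mathbb E\big[\|T\|^2+\sigma^{-2}|s_1T|^2\big].\tag{9}$$

Orthogonality and (PA) give $\mathbb E|s_1X|^2\le\|s_1\|_1^2\sum_a\theta_a(P-\mathbb E|\check X_a|^2)+1$. Using $\log y\le y-1$,
$$I(X;Y_1)\le\log(P\|s_1\|_1^2)-\frac\kappa\lambda\sum_a\theta_a\mathbb E|T_a|^2+\frac{2+\sigma^2NP}{P\|s_1\|_1^2}.\tag{10}$$
The last term has vanishing mean over $S$.

Define
$$\xi=\sigma\sqrt{\lambda/\gamma}\,(h_2\check X+Z_2),\qquad\xi_0=s_2T/\sqrt\gamma,\qquad\phi=h(\xi\mid U,V)-\log\pi e .$$
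The chain rule gives
$$I(X;Y_1,Y_2\mid U)\le J+J_V+\phi+\log\frac\gamma{\lambda\sigma^2}.\tag{11}$$
Let $x=\mathbb E|\xi_0|^2$ and $r=\mathbb E[(T-v\xi_0)^*\Omega(T-v\xi_0)]$. Since $v^*\Omega T=\xi_0$, we have $\mathbb E[T^*\Omega T]=x+r$. The difference $\xi-\xi_0$ is uncorrelated with $T$ and has variance $\nu\le\bar\nu=2\lambda\sigma^2/\gamma$. Thus $\phi\le\log(x+\nu)$.

Also $\mathbb E_S\bar\nu\to0$ as $P\to\infty$, by dominated convergence. Indeed, $\gamma\ge\|s_2^\perp\|^2/3$, where $s_2^\perp$ is the component of $s_2$ orthogonal to $s_1$, and $\sigma^2/\gamma\le(3+\|s_1\|^2)/\|s_2\|^2$.

Take $\lambda$ so large that $\varepsilon\lambda\ge1+2L'/(1-\varepsilon)$, which gives $\varepsilon\lambda J\ge J+2J_V$. Put $b_0=(1-\varepsilon)^3$ and $\psi(y)=y-1-\log y$. Combining (8)–(11),
$$\begin{aligned}\lambda R_1+R_2&\le\Upsilon+\mathbb E_S\big[1+\phi-b_0(x+r)-J_V\big]+o(1)\\&=\Upsilon-\log b_0-\mathbb E_S\mathcal D+o(1),\end{aligned}\tag{12}$$
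where
$$\mathcal D=\psi(b_0(x+\nu))+[\log(x+\nu)-\phi]+b_0r+J_V$$
is a sum of nonnegative terms.

### C. Using the Uninformed Antenna

Let $\tau=1/100$ and $\Theta=\sigma\sqrt\lambda X_N+\tau Z''$, with $Z''$ standard. The quantity $\mathcal I=I(X_N;\Theta\mid U)$ does not depend on $s$, because $(U,X_N)$ is independent of $S$. We bound it in two ways.

First, $\mathcal I\le J_V+I(X;\Theta\mid U,V)$ and $\Omega\succeq I$ give
$$\mathcal I\le J_V+\log\big(1+(2|v_N|^2x+2r)/\tau^2\big).\tag{13}$$
Second, $I(\xi;\Theta\mid U,V)\le\mathcal I$. Estimating $\xi$ by $(\Theta-\sigma\sqrt\lambda\hat X_N)/v_N$ therefore gives
$$\phi\le\mathcal I+\log\big(\nu+(r+\tau^2)/|v_N|^2\big).\tag{14}$$

Consider the sets of states
$$\mathcal A_0=\{|v_N|\le\tau,\ \bar\nu\le\tau^2\},\qquad\mathcal A_1=\{|v_N|\ge1/2,\ \bar\nu\le\tau^2\}.$$
Wherever $\mathcal D\le\tau^2$, we have $x\le4$, $r\le2\tau^2$, $J_V\le1$ and $\phi\ge-2$. If this occurs on $\mathcal A_0$, then (13) gives $\mathcal I\le1+\log13$. If it occurs on $\mathcal A_1$, then (14) gives $\mathcal I\ge-2-\log(13\tau^2)$. These bounds are incompatible, since $169\tau^2<e^{-3}$. Hence
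$$\mathbb E_S\mathcal D\ge\tau^2\min\{\Pr(\mathcal A_0),\Pr(\mathcal A_1)\}.$$

By the Sherman–Morrison formula, $v$ converges as $P\to\infty$ to a function $v^0(s_1,s_2)$ that is continuous on linearly independent pairs. For the coordinate vectors, $v^0_N(\mathbf e_1,\mathbf e_N)=1$ and $v^0_N(\mathbf e_N,\mathbf e_1)=0$. For large $P$, both probabilities thus exceed a constant $p_0>0$ that is independent of $\varepsilon$ and $\lambda$.

Choose $\varepsilon$ such that $-\log b_0\le\tau^2p_0/4$. Then (12) proves the lemma with $\delta=\tau^2p_0/2$. ∎
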